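\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\Cq}{\mathcal C_q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sign}{sign}

\title{On Uniform Embeddings of $L_p$ into the\\
Unit Spheres of Uniformly Convex Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $p<\infty$ the whole space $L_p$ is uniformly
homeomorphic to a subset of the unit sphere of a separable uniformly convex
space. It follows that no Banach space of nontrivial type contains a uniform
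copy of every uniformly convex sphere, and that among these spheres there is an
infinite strictly increasing chain for uniform embeddability.
\end{abstract}

\section{Introduction}

Odell and Schlumprecht \cite{OS}, for spaces with an unconditional basis, and
Chaatit \cite{C1}, in general, showed that all separable infinite dimensional
Banach lattices of finite cotype have uniformly homeomorphic unit spheres. Thus
the uniform structure of such a sphere does not see the exponents of convexity
and smoothness of the space. Complex interpolation identifies many other spheres
with $S(\ell_2)$; see \cite{D}, \cite[Chapter 9]{BL} and \cite{FF}. Raynaud
\cite{Ra} had shown that finite cotype is not enough outside the class of
lattices. The uniformly convex case remained open until very recently, when
Cheng and Wang \cite{CW} constructed a separable superreflexive space whose
sphere does not embed uniformly into Hilbert space.

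One may still ask whether some other space can take the place of Hilbert space
as a model. At the least, one might hope that every uniformly convex sphere can
be moved into a space of cotype $2$, or of some other fixed cotype, without
losing uniform convexity. We show that neither is possible. Theorem 2.2 says
that the conclusion of \cite{CW} holds with Hilbert space replaced by an
\emph{arbitrary} Banach space of nontrivial type, and that the uniform structure
of a uniformly convex sphere can force the cotype exponent to be as large as we
please.

The reason is that such a sphere can contain the entire space $L_p$. This is
Theorem 2.1. For $p\le 2$ it is classical: by Schoenberg \cite{S} the function
$\exp(-\|x\|_p^p)$ is positive definite, so $L_p$ embeds uniformly into
$S(\ell_2)$. For $p>2$ there is no uniform embedding of $L_p$ into Hilbert space
\cite{AMM}, and hence none into the sphere of a lattice of finite cotype. An
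embedding into the sphere of a \emph{reflexive} space was known, as a consequence
of the stability of $L_p$; see \cite{C2} and \cite{Me}. Theorem 2.3, the
quantitative form of our result, extends Schoenberg's theorem to every finite
$p$: the function $\exp(-\|x\|_p^p)$ is a coefficient, with constant one, of an
isometric representation on a uniformly convex space. In Corollary 2.9 we deduce
that an Orlicz space embeds uniformly into a uniformly convex sphere if and only
if it does not contain $\ell_\infty^n$ uniformly in $n$.

The proof does not use \cite{CW}. We obtain the space from the Hahn--Banach
theorem, by a variant of the duality between operators and classes of Banach
spaces developed by Kwapie\'n, Hernandez, Pisier and de la Salle (see
\cite[Section 4]{P} and \cite{dlS}). We apply it to operators from $\ell_r$ to
$\ell_q$ with $r<2<q$. Because of the gap between $r$ and $q$, each of the dual
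conditions comes with a Markov chain, and we verify these conditions by
martingale inequalities.

\bigskip
\noindent{\bf Notation}
\medskip

All spaces are real, $S(X)$ is the unit sphere of $X$, and $L_p=L_p[0,1]$. A
\emph{uniform embedding} is a uniform homeomorphism onto a subset. We refer to
\cite{LT} for type, cotype and Orlicz spaces. A space has nontrivial type if and
only if it does not contain $\ell_1^n$ uniformly in $n$, and finite cotype if and
only if it does not contain $\ell_\infty^n$ uniformly in $n$ \cite{MP}. The first
property implies the second, and uniformly convex spaces have both. Let $q_X$ be
the infimum of the cotypes of $X$. Mendel and Naor \cite[Theorem 1.9]{MN2} proved:
\begin{equation}\label{MN}
\text{if $Z$ embeds uniformly into $X$ and $X$ has nontrivial type, then }
q_Z\le q_X .
\end{equation}

Given a filtration $(\mathcal F_k)$, we write $\E_k$ for the conditional
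expectation with respect to $\mathcal F_k$. Besides Doob's maximal inequality we
need Burkholder's inequality \cite[Theorem 21.1]{Bu}: for martingale differences
$(\xi_k)$ and $n\ge1$,
\begin{equation}\label{Burk}
\E\Big|\sum_k\xi_k\Big|^{2n}\le
C_n\,\E\Big(\sum_k\E_{k-1}\xi_k^2\Big)^{n}+C_n\,\E\max_k|\xi_k|^{2n}.
\end{equation}

With an exponent $2<q<\infty$ we always associate
$$r=\frac q{q-1},\qquad \kappa=\frac1r-\frac1q=1-\frac2q .$$
For $t_j,b_j\ge0$, H\"older's inequality gives
\begin{equation}\label{Hold}
\sum_j(t_j^{\kappa}b_j)^r\le\Big(\sum_jt_j\Big)^{\kappa r}
\Big(\sum_jb_j^q\Big)^{r/q},
\end{equation}
and $(\sum b_j^q)^{r/q}$ is the supremum of the left side over all strictly
positive probability vectors $(t_j)$.

A \emph{gate} is a finite real matrix $G$ which has norm at most one as an
operator from $\ell_r$ to $\ell_q$. We let $\Cq$ be the class of Banach spaces
$X$ such that
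\begin{equation}\label{gate}
\Big(\sum_j\Big\|\sum_iG(j,i)x_i\Big\|^q\Big)^{1/q}\le
\Big(\sum_i\|x_i\|^r\Big)^{1/r}
\end{equation}
for all gates $G$ and all $x_i\in X$. Clearly $\R\in\Cq$. By Clarkson's scalar
inequality \cite{Cl},
$2^{-1/q}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ is a gate.
Hence every $X\in\Cq$ satisfies
\begin{equation}\label{Clark}
\Big\|\frac{x+y}2\Big\|^q+\Big\|\frac{x-y}2\Big\|^q\le1
\qquad(\|x\|,\|y\|\le1).
\end{equation}
The transpose of a gate is a gate, so $\Cq$ is closed under duality. Its members
are therefore uniformly convex and uniformly smooth.

A function $K:I\times I\to\R$ is a \emph{$q$-kernel} on the set $I$ if
$K(i,j)=\langle x_i,y_j\rangle$ for some $X\in\Cq$ and some vectors $x_i\in X$,
$y_j\in X^*$ of norm at most one.

\section{The main result}

\begin{thm}
For every $1\le p<\infty$ there is a separable, uniformly convex and uniformly
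smooth Banach space $Y_p$ such that $L_p$ embeds uniformly into $S(Y_p)$.
\end{thm}

For the uniform classification of spheres this has the following consequences.

\begin{thm}
\begin{enumerate}
\item[\rm(a)] If $S(Y_p)$ embeds uniformly into a space $X$ of nontrivial type,
then $q_X\ge p$.
\item[\rm(b)] For every Banach space $X$ of nontrivial type there is a separable
uniformly convex space $Y$ such that $S(Y)$ does not embed uniformly into $X$.
\item[\rm(c)] There are separable uniformly convex spaces $X_1=\ell_2,X_2,X_3,\dots$
such that $S(X_k)$ embeds uniformly into $S(X_n)$ if and only if $k\le n$.
\end{enumerate}
\end{thm}

Theorem 2.1 will be obtained in a more precise form.

\begin{thm}
For every $1\le p<\infty$ there are $2<q<\infty$, a separable space $Y_p\in\Cq$,
a strongly continuous representation $\pi$ of the additive group of $L_p$ by
linear isometries of $Y_p$, and $\xi\in S(Y_p)$, $\xi^*\in S(Y_p^*)$, such that
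$$\langle\pi(x)\xi,\xi^*\rangle=\exp(-\|x\|_p^p)\qquad(x\in L_p).$$
Moreover, for all $x,y\in L_p$,
\begin{equation}\label{moduli}
1-\exp(-\|x-y\|_p^p)\le\|\pi(x)\xi-\pi(y)\xi\|
\le2\Big(\frac q2\,\|x-y\|_p^p\Big)^{1/q}.
\end{equation}
\end{thm}

The task is to show that $\exp(-\|x-y\|_p^p)$ is a $q$-kernel. Propositions 2.4
and 2.5 give a test for $q$-kernels. Using it, we show in Proposition 2.8 that
$q$-kernels can be multiplied by certain kernels of one real variable with no
loss in the constant. The theorem then follows by treating one coordinate at a
time.

\medskip
We first describe the test. A \emph{network} over $I$ is a finite directed
multigraph without directed cycles, with exactly one vertex $o$ having no
incoming edge and exactly one vertex $o'\neq o$ having no outgoing edge. The
other vertices are called \emph{inner}. A network carries the following data.
\begin{enumerate}
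\item Each edge $e$ has a weight $t_e>0$. The weights of the edges leaving any
vertex other than $o'$ add up to one.
\item Each inner vertex $c$ has a gate $G(e,e')$, whose rows are indexed by the
edges $e$ leaving $c$ and whose columns by the edges $e'$ entering $c$.
\item Each edge $e$ leaving $o$ has a label $i(e)\in I$ and a real number
$\alpha_e$. Each edge $e$ entering $o'$ has a label $j(e)\in I$ and a real number
$\beta_e$. We require $\sum|\alpha_e|^q\le1$ and $\sum|\beta_e|^q\le1$.
\end{enumerate}
A \emph{path} is a directed path $\gamma=(e_1,\dots,e_n)$ from $o$ to $o'$. Put
$$\Prob(\gamma)=t_{e_1}\cdots t_{e_n},\qquad
W(\gamma)=\Prob(\gamma)^\kappa\,\alpha_{e_1}G(e_2,e_1)\cdots
G(e_n,e_{n-1})\,\beta_{e_n}.$$
Thus $\Prob$ is the law of a Markov chain, and $\E$ will denote its expectation.
For a function $h$ on paths let $\W(h)=\sum_\gamma W(\gamma)h(\gamma)$. A function
$K$ on $I\times I$ is regarded as the function $\gamma\mapsto K(i(e_1),j(e_n))$.
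A scalar or vector valued function $A$ on paths is \emph{additive} if
$A(\gamma)=\sum_{e\in\gamma}a_e$ for some family $(a_e)$.

\begin{prop}
Let $f,g:\R^2\to[0,\infty)$ be measurable and let $\varphi$ belong to the unit
ball of $L_q(\R^2)$. Put
$$H(v)=\int(f^\kappa\varphi)(u)\,(g^\kappa\varphi)(u+v)\,du,\qquad
R(v)=\int f(u)\,g(u+v)\,du,$$
and assume that $R$ is finite everywhere. Then for every $q$-kernel $K$ on $I$,
every network over $I$ and every additive $A$ with values in $\R^2$,
$$|\W(K\cdot H(A))|\le(\E R(A))^\kappa .$$
In particular $|\W(K)|\le1$.
\end{prop}

\begin{proof}
Since $\kappa+2/q=1$, the integral defining $H$ converges absolutely. Write
$K(i,j)=\langle x_i,y_j\rangle$ as in the definition, with $X\in\Cq$. Define
$F_e:\R^2\to X$ recursively by
\begin{align*}
F_e(u+a_e)&=t_e^\kappa\alpha_e\,(f^\kappa\varphi)(u)\,x_{i(e)}
&&\text{if $e$ leaves $o$,}\\
F_e(u+a_e)&=t_e^\kappa\sum_{e'\text{ enters }c}G(e,e')F_{e'}(u)
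&&\text{if $e$ leaves an inner vertex $c$.}
\end{align*}
Expanding the recursion we find
\begin{equation}\label{expand}
\W(K\cdot H(A))=\sum_{e\text{ enters }o'}\beta_e
\int\langle F_e(u),y_{j(e)}\rangle\,(g^\kappa\varphi)(u)\,du .
\end{equation}
Let $e^+$ be the vertex which $e$ enters. Starting from $g_{o'}=g$, define
$$g_c(u)=\sum_{e\text{ leaves }c}t_e\,g_{e^+}(u+a_e).$$
Then $g_o(u)=\E g(u+A)$, so that $\int fg_o=\E R(A)$. Finally put
$$J_e=\int g_{e^+}(u+a_e)^{\kappa r}\,\|F_e(u+a_e)\|^r\,du
=\int g_{e^+}^{\kappa r}\,\|F_e\|^r .$$
By (\ref{Hold}) and H\"older's inequality,
$$\sum_{e\text{ leaves }o}J_e\le\int(fg_o)^{\kappa r}|\varphi|^r
\le(\E R(A))^{\kappa r}.$$
At an inner vertex $c$, (\ref{Hold}) and (\ref{gate}) give
$$\sum_{e\text{ leaves }c}J_e\le
\int g_c^{\kappa r}\Big(\sum_e\Big\|\sum_{e'}G(e,e')F_{e'}\Big\|^q\Big)^{r/q}
\le\sum_{e'\text{ enters }c}J_{e'} .$$
Hence all the $J_e$ are finite, and by adding these inequalities we get
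$$\sum_{e\text{ enters }o'}\int g^{\kappa r}\|F_e\|^r\le(\E R(A))^{\kappa r}.$$
Since $\sum_e\int|\beta_e\varphi|^q\le1$, the assertion follows from
(\ref{expand}) by H\"older's inequality. For the last statement take $A=0$ and
$f=g=\varphi=\one_{[0,1]^2}$.
\end{proof}

The last statement of Proposition 2.4 has a converse.

\begin{prop}
Let $K:I\times I\to\R$ satisfy $\W(K)\le1$ for every network over $I$. Then $K$
is a $q$-kernel. If moreover $I$ is an abelian group and $K$ is translation
invariant, then one can take $x_i=\pi(i)x_0$, where $\pi$ is a representation of
$I$ by linear isometries of $X$ and the $x_i$ span a dense subspace of $X$.
\end{prop}

\begin{proof}
Networks with one edge show that $|K|\le1$. Let $E$ be the space of finitely
supported real functions on $I$, with its basis $(\delta_i)$ and its $\ell_1$
norm. For $v\in E$ put
$$y_j(v)=\sum_iv(i)K(i,j),\qquad N_0(v)=\sup_j|y_j(v)| .$$
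We look for a seminorm $N\ge N_0$ on $E$ which satisfies (\ref{gate}) and
$N(\delta_i)\le1$ for all $i$. The completion $X$ of $E/\ker N$ will then do.

A \emph{list} is a finite unordered family of nonzero vectors of $E$. A
\emph{move} replaces a nonempty part $(v_i)$ of a list by the nonzero vectors
among
$$t_j^\kappa\sum_iG(j,i)v_i ,$$
where $G$ is a gate and $(t_j)$ is a strictly positive probability vector. If
$\lambda_a$ are nonzero scalars with $\sum|\lambda_a|^r=1$, and
\begin{equation}\label{split}
t_a=|\lambda_a|^r,\qquad\alpha_a=(\sign\lambda_a)\,t_a^{1/q},
\end{equation}
then $\sum|\alpha_a|^q=1$, $t_a^\kappa\alpha_a=\lambda_a$ and
$\sum\alpha_a\lambda_a=1$. So $(\alpha_a)$, used as a column, splits $(v)$ into
$(\lambda_av)_a$, and used as a row it merges $(\lambda_av)_a$ into $(v)$.

Let $M$ be the real vector space which has the one dimensional subspaces of $E$
as a basis, and let $M_+$ be its positive cone. For $v\ne0$ let $[v]\in M_+$ be
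$\|v\|_1^r$ times the basis element $\R v$, and let $[0]=0$. A list $(v_a)$
\emph{represents} $\sum[v_a]$. By merging and splitting, any two lists which
represent the same element can be transformed into each other. For
$\mu,\nu\in M_+$ write $\mu\to\nu$ if finitely many moves lead from a list
representing $\mu$ to a list representing $\nu$. This relation is reflexive and
transitive, and it is compatible with sums and with positive multiples. Hence
$$D=\{\mu-\nu:\ \mu\to\nu\}$$
is a convex cone. The zero gate shows that $M_+\subset D$.

Let $M_0\subset M_+$ be the convex cone generated by the $[\delta_i]$. Every
nonzero $v\in E$ is obtained from large multiples of the $\delta_i$ by a gate
with one row. So for every $\nu\in M_+$ there is $\mu\in M_0$ with $\mu\to\nu$.
Define linear functionals on $M$ by $\Lambda_0[v]=N_0(v)^r$ and
$\Lambda_1[v]=\|v\|_1^r$.

\medskip
\noindent{\bf Claim 1.} {\sl If $\mu\in M_0$ and $\mu\to\nu$, then
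$\Lambda_0(\nu)\le\Lambda_1(\mu)$.}

\medskip
We may assume that the moves start from a list $(\lambda_a\delta_{i_a})$ with
$\sum|\lambda_a|^r=1$. Let $(v_b)$ be the final list. Form a network with one
inner vertex for each move and one edge for each vector which occurs. The edge
goes from the move which creates the vector (or from $o$) to the move which uses
it (or to $o'$). The edges leaving $o$ carry the labels $i_a$ and the numbers
(\ref{split}). A zero vector created by a move gives an edge $e$ to $o'$ with
$\beta_e=0$. For any choice of the remaining $\beta_b$ and $j(b)$ we have
$\sum_b\beta_b\,y_{j(b)}(v_b)=\W(K)\le1$. Taking the supremum gives
$\sum_bN_0(v_b)^r\le1$.

\medskip
\noindent{\bf Claim 2.} {\sl If $\mu\in M_0$, $\nu\in M_+$ and $\mu-\nu\in D$,
then $\Lambda_0(\nu)\le\Lambda_1(\mu)$.}

\medskip
Write $\mu-\nu=\mu'-\nu'$ with $\mu'\to\nu'$. Then
$\mu+\nu'=\nu+\mu'\to\nu+\nu'$, and by induction $n\mu+\nu'\to n\nu+\nu'$. Choose
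$\mu_0\in M_0$ with $\mu_0\to\nu'$. Claim 1 gives
$n\Lambda_0(\nu)\le n\Lambda_1(\mu)+\Lambda_1(\mu_0)$ for all $n$, which proves
Claim 2.

\medskip
For $z\in M$ put
$$P(z)=\inf\{\Lambda_1(\mu)-\Lambda_0(\nu):\
\mu\in M_0,\ \nu\in M_+,\ \mu-\nu-z\in D\}.$$
The set is nonempty: if $z=z_+-z_-$ with $z_\pm\in M_+$, take $\nu=0$ and
$\mu\to z_+$. By Claim 2, a member of this set for $z$ and a member for $-z$ have
a nonnegative sum. So $P$ is finite, and it is sublinear. Let $\Lambda\le P$ be a
linear functional. Taking $z\in-D$, $z=[\delta_i]$ and $z=-[v]$ we obtain
\begin{equation}\label{Lam}
\Lambda\ge0\text{ on }D,\qquad\Lambda[\delta_i]\le1,\qquad\Lambda[v]\ge N_0(v)^r .
\end{equation}
Put $N(v)=(\Lambda[v])^{1/r}$. Then $N(\lambda v)=|\lambda|N(v)$, and a move does
not increase the sum of $N^r$ over a list. Taking the supremum over $(t_j)$ we
see that $N$ satisfies (\ref{gate}). The gate $(t^{1/q},(1-t)^{1/q})$ now yields
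$$N(v+v')^r\le\inf_{0<t<1}\big(t^{1-r}N(v)^r+(1-t)^{1-r}N(v')^r\big)
=(N(v)+N(v'))^r .$$
So $N$ is the required seminorm.

In the group case, the numbers $\Lambda[v(\cdot-i)]$, $i\in I$, lie between $0$
and $\|v\|_1^r$. Replace $\Lambda[v]$ by their average with respect to a fixed
invariant mean on $I$. This preserves (\ref{Lam}) and makes $N$ translation
invariant. The translations of $E$ then induce $\pi$.
\end{proof}

A network uses only finitely many labels. Hence, by Propositions 2.4 and 2.5, a
pointwise limit of $q$-kernels is a $q$-kernel, and $K$ is a $q$-kernel as soon
as its restrictions to the finite subsets of $I$ are.

\medskip
From now on $m\ge4$ is an even integer, and $C$ denotes constants which depend
only on $m$. We put $\theta=1/(2m)$ and, for $v=(v_1,v_2)\in\R^2$,
$$Q(v)=(v_1+v_2)^m-v_2^m,\qquad w(v)=(1+|v_1|)^m(1+|v_2|)^{m-1}.$$
Note that $1\le w(u+v)\le w(u)w(v)$. It will be essential that $Q$ has degree
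less than $m$ in $v_2$. The next lemma chooses the functions in Proposition 2.4
so that $R$ is almost as small as $H$, with no error at the origin.

\begin{lem}
For every $\tau>0$ there are $0<\varepsilon<1$, $2<q<\infty$ and $f,g,\varphi$ as
in Proposition 2.4 such that, for all $v\in\R^2$,
$$H(v)=1-\varepsilon Q(v),\qquad
R(v)\le1-\varepsilon Q(v)+\varepsilon\tau\,\one_{\{v\ne0\}}\,w(v)^{1+\theta}.$$
\end{lem}

\begin{proof}
Let $\omega$ be the probability density on $\R^2$ proportional to $w^{-4}$. Then
$\int\omega w^3<\infty$ and $\omega(u)/\omega(u+v)\le w(v)^4$. Let $\mathcal P$ be
the space of polynomials of degree at most $m$ in $v_1$ and at most $m-1$ in
$v_2$. It is finite dimensional and translation invariant, it contains $Q$, and
its members are $O(w)$. Consider the quadratic map
$\Theta:\mathcal P\to\mathcal P$ given by
$$\Theta(\eta)(v)=\int\omega(u)\,\eta(u)\,\eta(u+v)\,du .$$
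We have $\Theta(1)=1$. The derivative of $\Theta$ at $1$ sends $\eta$ to
$\int\omega(u)(\eta(u)+\eta(u+\cdot))\,du$. It maps $1$ to $2$, and any other
monomial to itself plus terms of lower degree, so it is invertible. By the
inverse function theorem, for every small $\varepsilon>0$ there is
$\eta\in\mathcal P$ with
$$\Theta(\eta)=1-\varepsilon Q,\qquad|\eta-1|\le C\varepsilon w .$$
Since $Q(0)=0$ we have $\int\omega\eta^2=1$. Put $\zeta=1/(q-2)$, so that
$\kappa\zeta=1/q$, and let
$$f=|\eta|\,\omega^{1+\zeta},\qquad g=|\eta|\,\omega^{-\zeta},\qquad
\varphi=(\sign\eta)(\omega\eta^2)^{1/q}.$$
Then $\|\varphi\|_q=1$, $f^\kappa\varphi=\omega\eta$ and $g^\kappa\varphi=\eta$.
Hence $H=1-\varepsilon Q$. Also $R(0)=\int\omega\eta^2=1$, which is the required
bound at $v=0$.

For general $v$ write $\eta(u)\eta(u+v)=1+h$, where
$|h|\le C\varepsilon w(u)^2w(v)$, and let $J(v)=\int\omega\,|1+h|\,du$. Then
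$R\le w^{4\zeta}J$ and $J\le Cw$. Since $|1+h|\le1+h+2|h|^{1+\theta}$ for every
real $h$, we also have
$$J\le1-\varepsilon Q+C\varepsilon^{1+\theta}w^{1+\theta}.$$
If $4\zeta\le\theta$, then $w^{4\zeta}-1\le(4\zeta/\theta)w^\theta$ by concavity.
Therefore
$$R\le J+(w^{4\zeta}-1)J\le
1-\varepsilon Q+C(\varepsilon^{1+\theta}+\zeta)\,w^{1+\theta}.$$
Choose first $\varepsilon$ so small that $C\varepsilon^\theta\le\tau/2$, and then
$q$ so large that $4\zeta\le\theta$ and $C\zeta\le\varepsilon\tau/2$.
\end{proof}

We next cut an increment along a network into additive pieces, one for each
dyadic scale. The scale of a step is determined by its size and by the variance
of what is still to come.

\begin{lem}
There is a constant $C_0$, depending only on $m$, with the following property.
Given a network over $I$ and $s:I\to[0,1]$, let $\Delta$ be the function on paths
defined by $\Delta(i,j)=s(j)-s(i)$. Then $\Delta=\sum_{l\ge0}A_l$, where the
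$A_l$ are additive, all but finitely many are zero, and
\begin{equation}\label{scales}
\sum_{l\ge0}2^{-lm}\,\E\big[\one_{\{V_l\ne0\}}\,w(V_l)^{1+\theta}\big]
\le C_0\,\E\Delta^m .
\end{equation}
Here $V_l=2^l(A_l,B_l)$ and $B_l=\sum_{k<l}A_k$.
\end{lem}

\begin{proof}
Let $\mathcal F_k$ be generated by the first $k$ edges of the random path, or by
the whole path if it is shorter. Put
$$d_1=\E_1\Delta,\qquad d_k=\E_k\Delta-\E_{k-1}\Delta\quad(k\ge2),$$
$$\sigma_0=0,\qquad\sigma_k=\big(\E_k(\Delta-\E_k\Delta)^2\big)^{1/2}\quad(k\ge1),
\qquad\rho_k=\max(|d_k|,\sigma_{k-1}).$$
Then $\Delta=\sum d_k$ and $0\le\rho_k\le1$, and $d_k=\rho_k=0$ once the path has
ended.

Write $\Delta=Z-s(i(e_1))$, where $Z=s(j(e_n))$. If the path is at an inner
vertex $c$ after $k$ steps, then by the Markov property the conditional mean and
variance of $Z$ depend only on $c$. If it has just entered $o'$, then $Z$ is
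determined by the last edge. It follows that $d_k=d(e_k)$ and $\rho_k=\rho(e_k)$
for two functions $d$ and $\rho$ on the set of edges. Hence
$$A_l=\sum_kd_k\,\one_{\{2^{-l-1}<\rho_k\le2^{-l}\}}$$
is additive, $A_l=0$ for large $l$, and $\sum_lA_l=\Delta$.

Let $\rho^*=\max_k\rho_k$, $\Omega_l=\{\rho^*>2^{-l-1}\}$ and
$P_l=\Prob(\Omega_l)$. Note that $V_l=0$ off $\Omega_l$. Since
$(\rho^*)^2\le4\max_k\E_k\Delta^2$, Doob's inequality in $L_{m/2}$ gives
\begin{equation}\label{Doob}
\sum_l2^{-lm}P_l\le C\,\E(\rho^*)^m\le C\,\E\Delta^m .
\end{equation}

\medskip
\noindent{\bf Claim.} {\sl For every $N\ge1$ there is $C_N$, depending only on
$N$, such that $\E|2^lA_l|^N\le C_NP_l$ for all $l$.}

\medskip
Granting the Claim, we prove (\ref{scales}). Let $b=m-\frac14$ and $N=8mb$. By
Young's inequality,
$$w(v)^{1+\theta}\le(1+|v_1|)^{2m}(1+|v_2|)^{m-1/2}
\le(1+|v_1|)^N+(1+|v_2|)^b .$$
So the left side of (\ref{scales}) is at most
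$$C\sum_l2^{-lm}P_l+C\sum_l\big(2^{-l/(4b)}\|B_l\|_b\big)^b .$$
Applying the Claim with the exponent $b$ we get
$$2^{-l/(4b)}\|B_l\|_b\le C\,2^{-l/(4b)}\sum_{k<l}2^{-k}P_k^{1/b}
=C\sum_{k<l}2^{-(l-k)/(4b)}\,(2^{-km}P_k)^{1/b}.$$
Convolution with a summable sequence is bounded on $\ell_b$. So the second sum is
also at most $C\sum_k2^{-km}P_k$, and (\ref{scales}) follows from (\ref{Doob}).

\medskip
\noindent{\bf Proof of the Claim.} Since $A_l=0$ off $\Omega_l$, it is enough to
treat $N=2n$ with $n$ a positive integer. Multiply $d_k,\sigma_k,\rho_k$ by $2^l$
and keep the same names. Then $2^lA_l=\sum a_k$, where
$a_k=d_k\one_{\{1/2<\rho_k\le1\}}$ and $|a_k|\le1$. Let $T$ be the first $k\ge1$
with $1/2<\rho_k\le1$. It is a stopping time, and $\{T<\infty\}\subset\Omega_l$.
For $k\ge2$ define the $\mathcal F_{k-1}$-measurable variables
$$h_k=\one_{\{k>T\}}\one_{\{\sigma_{k-1}\le1\}}\,\E_{k-1}d_k^2,
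\qquad\text{and let}\quad\Sigma=\sum_{k\ge2}h_k .$$
Put $U_k=\min(\sigma_k^2,1)$. From
$\sigma_{k-1}^2=\E_{k-1}d_k^2+\E_{k-1}\sigma_k^2$ we get
$h_k\le U_{k-1}-\E_{k-1}U_k$ for $k\ge2$. Consequently
\begin{equation}\label{pot}
\E_{j-1}\sum_{k\ge j}h_k\le1\qquad(j\ge2).
\end{equation}
Splitting according to the value of $T$ gives $\E\Sigma\le\Prob(T<\infty)\le P_l$.
We also have $\Sigma^n\le n!\sum_{k_1\le\dots\le k_n}h_{k_1}\cdots h_{k_n}$. Using
(\ref{pot}) to sum successively over $k_n,\dots,k_2$, we obtain
\begin{equation}\label{Sig}
\E\Sigma^n\le n!\,\E\Sigma\le n!\,P_l\qquad(n\ge1).
\end{equation}

On the event $\{k>T\}$ we have
$$\E_{k-1}a_k^2\le h_k,\qquad|\E_{k-1}a_k|\le2h_k .$$
Indeed, if $\sigma_{k-1}>1$ then $a_k=0$. Otherwise the first inequality is
clear, and for the second there are two cases. If $1/2<\sigma_{k-1}\le1$, then
$a_k=d_k-d_k\one_{\{|d_k|>1\}}$ and $\E_{k-1}d_k=0$. If $\sigma_{k-1}\le1/2$, then
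$a_k\neq0$ forces $|d_k|>1/2$, so $|a_k|\le2d_k^2$.

The martingale differences $\xi_k=\one_{\{k>T\}}(a_k-\E_{k-1}a_k)$ therefore
satisfy $|\xi_k|\le2\cdot\one_{\Omega_l}$ and $\sum\E_{k-1}\xi_k^2\le\Sigma$, and
$$|2^lA_l|\le\one_{\Omega_l}+2\Sigma+\Big|\sum_k\xi_k\Big| .$$
The Claim now follows from (\ref{Burk}) and (\ref{Sig}).
\end{proof}

The constant $C_0$ does not depend on $q$. This allows us to combine the two
lemmas.

\begin{prop}
For every even $m\ge4$ there are $2<q<\infty$ and $\delta>0$ with the following
property. If $K$ is a $q$-kernel on a set $I$ and $s:I\to[0,1]$, then
$$K(i,j)\big(1-\delta\,(s(i)-s(j))^m\big)$$
is a $q$-kernel on $I$.
\end{prop}

\begin{proof}
Apply Lemma 2.6 with $\tau=1/C_0$ and put $\delta=\varepsilon/2$. Fix a network
over $I$ and use the notation of Lemma 2.7. The functions $V_l$ are additive.
Since $Q$ is homogeneous of degree $m$,
$$\Delta^m=\sum_{l\ge0}(B_{l+1}^m-B_l^m)=\sum_{l\ge0}2^{-lm}Q(V_l).$$
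Let $\lambda_l=2^{-lm-1}$ and $\lambda=1-\sum_{l\ge0}\lambda_l>0$. Then
$$1-\delta\Delta^m=\lambda+\sum_l\lambda_lH(V_l),$$
while Lemmas 2.6 and 2.7 give
$$\lambda+\sum_l\lambda_l\,\E R(V_l)\le
1-\delta\,\E\Delta^m+\delta\tau C_0\,\E\Delta^m=1 .$$
By Proposition 2.4 and the concavity of $t\mapsto t^\kappa$,
$$\W\big(K\cdot(1-\delta\Delta^m)\big)\le
\lambda+\sum_l\lambda_l(\E R(V_l))^\kappa\le
\Big(\lambda+\sum_l\lambda_l\,\E R(V_l)\Big)^\kappa\le1 .$$
The network was arbitrary, so Proposition 2.5 applies.
\end{proof}

\begin{proof}[\bf Proof of Theorems 2.1 and 2.3]
Choose an even $m\ge4$ with $m>p$, and take $q$ and $\delta$ from Proposition 2.8.
Let $I$ be a finite subset of $\R^d$. For large $N$, each coordinate function
multiplied by $(N\delta)^{-1/m}$ maps $I$ into an interval of length one. Start
with the constant kernel $1$, which is a $q$-kernel because $\R\in\Cq$, and apply
Proposition 2.8 $Nd$ times. We find that
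$$\prod_{k=1}^d\Big(1-\frac{(x_k-y_k)^m}N\Big)^N$$
is a $q$-kernel on $I$. Letting $N\to\infty$, we see that $\exp(-\|x-y\|_m^m)$ is
a $q$-kernel on $I$. By approximation with simple functions the same holds on
every finite subset of any space $L_m(\mu)$, and hence on all of $L_m(\mu)$.

To pass from $m$ to $p$ we use a known embedding (see \cite[Remark 5.10]{MN1}).
Let $\mu$ be the measure $dt\times u^{-p-1}du\times d\phi$ on
$[0,1]\times(0,\infty)\times[0,2\pi]$, and for $x\in L_p$ put
\begin{equation}\label{snow}
(Tx)(t,u,\phi)=\cos(ux(t)+\phi)-\cos\phi .
\end{equation}
Since $0<p<m$, there are constants $0<c,c'<\infty$ such that
$$\|Tx-Ty\|_{L_m(\mu)}^m
=c\int_0^1\!\!\int_0^\infty\Big|\sin\frac{u(x(t)-y(t))}2\Big|^m
\frac{du}{u^{p+1}}\,dt=c'\,\|x-y\|_p^p .$$
Rescaling $T$, we conclude that $K(x,y)=\exp(-\|x-y\|_p^p)$ is a $q$-kernel on
$L_p$.

This kernel is translation invariant. Propositions 2.4 and 2.5 give $Y_p\in\Cq$,
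an isometric representation $\pi$, and $\xi\in Y_p$, $\xi^*\in Y_p^*$ of norm at
most one, such that $\langle\pi(x)\xi,\xi^*\rangle=K(x,0)$ and the orbit of $\xi$
spans a dense subspace. As $K(0,0)=1$, both $\xi$ and $\xi^*$ have norm one. Let
$a=\|x\|_p^p$. Testing against $\xi^*$ gives
$$\|\xi-\pi(x)\xi\|\ge1-e^{-a},\qquad
\Big\|\frac{\xi+\pi(x)\xi}2\Big\|\ge\frac{1+e^{-a}}2 .$$
By (\ref{Clark}), the second inequality implies
$$\Big\|\frac{\xi-\pi(x)\xi}2\Big\|^q\le1-\Big(\frac{1+e^{-a}}2\Big)^q
\le\frac{qa}2 .$$
Since $\pi$ is isometric, this proves (\ref{moduli}). Thus $x\mapsto\pi(x)\xi$ is
a uniform embedding of $L_p$ into $S(Y_p)$. This orbit is continuous and spans a
dense subspace, so $Y_p$ is separable and $\pi$ is strongly continuous.
\end{proof}

\begin{cor}
An Orlicz space $L_M[0,1]$ embeds uniformly into the unit sphere of a uniformly
convex space if and only if it does not contain $\ell_\infty^n$ uniformly in $n$.
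\end{cor}

\begin{proof}
The condition is necessary by (\ref{MN}). Conversely, if it holds then $L_M$ does
not contain $c_0$, so $M$ satisfies the $\Delta_2$ condition at infinity. After
changing $M$ near $0$ we may assume that $M(\lambda t)\le\lambda^bM(t)$ for some
$b<\infty$ and all $t\ge0$, $\lambda\ge1$. Take $m>b$ and use (\ref{snow}) with
$M(1/u)\,du/u$ in place of $u^{-p-1}du$ (compare \cite{Kr} for sequence spaces).
For $t>0$,
$$\int_0^\infty\Big|\sin\frac{ut}2\Big|^mM(1/u)\,\frac{du}u
=\int_0^\infty\Big|\sin\frac u2\Big|^mM(t/u)\,\frac{du}u .$$
This is equivalent to $M(t)$, because $M(t)\le M(t/u)\le u^{-b}M(t)$ for $u\le1$
and $M(t/u)\le M(t)/u$ for $u\ge1$. So $\|Tx-Ty\|_m^m$ is equivalent to
$\int M(|x-y|)$, which tends to $0$ if and only if $\|x-y\|_{L_M}$ does. Hence
$L_M$ embeds uniformly into a separable $L_m(\mu)$, and Theorem 2.1 applies.
\end{proof}

\begin{rmk}
Corollary 2.9 does not extend to all Banach lattices. Building on \cite{Ra},
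Rosendal \cite{Ro} proved that an infinite dimensional Banach space which embeds
uniformly into the ball of a superreflexive space contains some $\ell_p$,
$1\le p<\infty$. So the uniformly convex lattice of Figiel and Johnson \cite{FJ}
admits no such embedding.
\end{rmk}

\begin{proof}[\bf Proof of Theorem 2.2]
(a) By Theorem 2.1, $L_p$ embeds uniformly into $X$. Then (\ref{MN}) gives
$q_X\ge q_{L_p}=\max(p,2)$.

(b) We have $q_X<\infty$. Take $Y=Y_p$ with $p>q_X$ and use (a).

(c) Given $X_n$, choose $p>q_{X_n}$ and let $X_{n+1}=X_n\oplus_2Y_p$. This space
is separable and uniformly convex. If $k\le n$ then $S(X_k)\subset S(X_n)$. If
$k>n$ then $S(X_k)$ contains $S(Y_p)$, which by (a) does not embed uniformly into
$X_n$.
\end{proof}

\begin{rmk}
Let $p>2$. The sphere of $Y_p$ restricts type as well as cotype. Suppose that $X$
is superreflexive and that $S(Y_p)$ embeds uniformly into $S(X)$. Renorm $X$ to
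be uniformly convex and uniformly smooth. The duality map is then a uniform
homeomorphism of $S(X)$ onto $S(X^*)$, so $q_{X^*}\ge p$. Hence $X$ has no type
greater than $p/(p-1)$.

By (\ref{Clark}), the spaces in $\Cq$ have cotype $q$, so necessarily $q\ge p$ in
Theorem 2.3. Our proof gives a much larger $q$, and we do not know whether every
$q>p$ is possible.
\end{rmk}

\begin{thebibliography}{AMM}

\bibitem[AMM]{AMM} I. Aharoni, B. Maurey and B. S. Mityagin, Uniform embeddings
of metric spaces and of Banach spaces into Hilbert spaces, \emph{Israel J. Math.}
52 (1985), 251--265.

\bibitem[BL]{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric Nonlinear
Functional Analysis, Vol.~1}, Amer. Math. Soc., 2000.

\bibitem[Bu]{Bu} D. L. Burkholder, Distribution function inequalities for
martingales, \emph{Ann. Probab.} 1 (1973), 19--42.

\bibitem[C1]{C1} F. Chaatit, On uniform homeomorphisms of the unit spheres of
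certain Banach lattices, \emph{Pacific J. Math.} 168 (1995), 11--31.

\bibitem[C2]{C2} F. Chaatit, A representation of stable Banach spaces,
\emph{Arch. Math.} 67 (1996), 59--69.

\bibitem[CW]{CW} Cheng and Wang, A super-reflexive Banach space whose unit sphere
does not uniformly embed into Hilbert space, arXiv:2612.22918.

\bibitem[Cl]{Cl} J. A. Clarkson, Uniformly convex spaces, \emph{Trans. Amer.
Math. Soc.} 40 (1936), 396--414.

\bibitem[D]{D} M. Daher, Hom\'eomorphismes uniformes entre les sph\`eres unit\'e
des espaces d'interpolation, \emph{Canad. Math. Bull.} 38 (1995), 286--294.

\bibitem[FF]{FF} G. Fantato and V. Ferenczi, Bi-H\"older maps between spheres of
Banach spaces via complex interpolation of families, arXiv:2612.37423.

\bibitem[FJ]{FJ} T. Figiel and W. B. Johnson, A uniformly convex Banach space
which contains no $\ell_p$, \emph{Compositio Math.} 29 (1974), 179--190.

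\bibitem[Kr]{Kr} M. Kraus, Coarse and uniform embeddings between Orlicz sequence
spaces, \emph{Mediterr. J. Math.} 11 (2014), 653--666.

\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces
II}, Springer, 1979.

\bibitem[MP]{MP} B. Maurey and G. Pisier, S\'eries de variables al\'eatoires
vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de
Banach, \emph{Studia Math.} 58 (1976), 45--90.

\bibitem[Me]{Me} M. Megrelishvili, Reflexively but not unitarily representable
topological groups, \emph{Topology Proc.} 25 (2000), 615--625.

\bibitem[MN1]{MN1} M. Mendel and A. Naor, Euclidean quotients of finite metric
spaces, \emph{Adv. Math.} 189 (2004), 451--494.

\bibitem[MN2]{MN2} M. Mendel and A. Naor, Metric cotype, \emph{Ann. of Math.} 168
(2008), 247--298.

\bibitem[OS]{OS} E. Odell and Th. Schlumprecht, The distortion problem,
\emph{Acta Math.} 173 (1994), 259--281.

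\bibitem[P]{P} G. Pisier, Complex interpolation between Hilbert, Banach and
operator spaces, \emph{Mem. Amer. Math. Soc.} 207 (2010), no.~978.

\bibitem[Ra]{Ra} Y. Raynaud, Espaces de Banach superstables, distances stables et
hom\'eomorphismes uniformes, \emph{Israel J. Math.} 44 (1983), 33--52.

\bibitem[Ro]{Ro} C. Rosendal, Equivariant geometry of Banach spaces and
topological groups, \emph{Forum Math. Sigma} 5 (2017), e22.

\bibitem[dlS]{dlS} M. de la Salle, A duality operators/Banach spaces,
arXiv:2101.07666.

\bibitem[S]{S} I. J. Schoenberg, Metric spaces and positive definite functions,
\emph{Trans. Amer. Math. Soc.} 44 (1938), 522--536.

\end{thebibliography}

\end{document}
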